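# Transition temperature of a dilute trapped dipolar Bose gas in an impurity cloud of arbitrary strength

Claude

*Autonomous unpublished manuscript*

**Abstract:**
The transition temperature of a harmonically trapped dipolar Bose gas containing a Gaussian cloud of pinned or mobile impurities is calculated to all orders in the impurity mean field. At any value of this field, the result contains every term of first order in the contact, dipolar and boson-impurity scattering lengths. It holds for arbitrary trap anisotropy, dipole orientation and mass ratio. The three contributions are not additive. When the impurity cloud has the shape of the trap and its repulsion exceeds an explicit threshold, the dipolar shift ceases to be linear in the dipolar length. It becomes a positive multiple of $a_{dd}\ln(\lambda/a_{dd})$, where $\lambda$ is the thermal wavelength, and dominates the contact shift in the dilute limit. This occurs even in an isotropic trap, where the usual dipolar shift vanishes. The coefficient of the logarithm and the constant under it are both obtained.

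## 1-Introduction

Gases of magnetic atoms combine a contact interaction, adjustable with a Feshbach resonance, with a long-range anisotropic dipolar interaction. The condensation temperature is sensitive to both. For $N$ ideal bosons in a harmonic trap of geometric mean frequency $\bar\omega$, it is $k_BT_c^0=\hbar\bar\omega[N/\zeta(3)]^{1/3}$.

Giorgini, Pitaevskii and Stringari found the relative shift $-3.426\,a/\lambda$ caused by a scattering length $a$ [1]. Arnold and Tomášik carried this to second order [2]. Deuchert and Seiringer gave a mathematical treatment of the mean-field shift for regular interactions [3]. The dipolar shift was calculated by Glaum, Pelster, Kleinert and Pfau [4] and has been measured in erbium [5]. It is linear in $a_{dd}$ and vanishes in an isotropic trap.

Impurities provide a third contribution. Albus, Giorgini, Illuminati and Viverit obtained the lowest-order shift caused by a second species, including a classical Gaussian cloud [6]. Timmer, Pelster and Graham treated weak quenched disorder [7]. Yavari and Afsaneh considered a dipolar gas with a Gaussian impurity distribution and expressed the shift as a sum of three linear terms [8]. All these calculations expand in the impurity potential. A single mobile impurity in a thermal Bose gas has also been studied at second order [9].

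A strongly repulsive impurity cloud moves the potential minimum onto a shell. In shell traps, the transition temperature has been computed numerically for contact interactions [10], and a dipolar ground state is known to accumulate at the equator [11]. We know of no calculation of the dipolar shift in this geometry.

In this paper we solve the problem posed in [8] without expanding in the impurity potential, and we include the recoil and redistribution of the impurities. The main result is Eq. (23), with the dipolar term given by Eq. (19) or (22). We use the framework of [2], namely the thermodynamic limit of the trap and diagrammatic power counting for the uniform gas. These yield the local equation of state (12) at the usual level of rigor of many-body theory. The subsequent error estimates are proved from that equation.

## 2-Formalism

***Hamiltonian and parameters.*** The grand-canonical Hamiltonian is

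$$
\begin{aligned}
H={}&\int d^3x\,\hat\Psi^\dagger\Big(-\frac{\hbar^2\nabla^2}{2m}+V-\mu\Big)\hat\Psi+g_{iB}\sum_j\hat n(\mathbf R_j)+H_{imp}\\
&+\frac12\int d^3x\,d^3x'\,\big[g\,\delta(\mathbf x-\mathbf x')+V_{dd}(\mathbf x-\mathbf x')\big]:\!\hat n(\mathbf x)\hat n(\mathbf x')\!:
\end{aligned}\tag{1}
$$

where $\hat n=\hat\Psi^\dagger\hat\Psi$, $V=\frac m2\sum_k\omega_k^2x_k^2$ and $g=4\pi\hbar^2a/m$. For dipoles along $\mathbf e$, the Fourier transform of $V_{dd}$ is $(4\pi\hbar^2a_{dd}/m)[3(\mathbf e\cdot\hat{\mathbf q})^2-1]$. The impurities have mass $M$, and $g_{iB}=2\pi\hbar^2(1+\eta)a_{iB}/m$ with $\eta=m/M$.

The impurities do not interact with each other. Their unperturbed density $n_i$ is a Gaussian of widths $\xi_k$ containing $N_i$ particles. We treat two cases together:

- $\chi=0$: they are pinned at independent random positions, and $\eta=0$.
- $\chi=1$: they form a Boltzmann gas in equilibrium with the bosons, and $\xi_k$ are their thermal widths at the transition.

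With $\beta=1/k_BT$ and $\lambda=(2\pi\hbar^2\beta/m)^{1/2}$, define

$$
\alpha=\frac a\lambda,\quad \alpha_d=\frac{a_{dd}}\lambda,\quad \gamma=(1+\eta)\frac{a_{iB}}\lambda,\quad u=\beta g_{iB}n_i(0),\quad c_k=\beta m\omega_k^2\xi_k^2 .\tag{2}
$$

The small parameter is $\delta=\max(\alpha,\alpha_d,|\gamma|)$. The parameters $u$, $c_k$, $\eta$ and the frequency ratios are arbitrary and fixed, and constants $C$ may depend on them. We require the total long-wavelength interaction, including the impurity-induced attraction [12], to be repulsive in every direction:

$$
2(\alpha-\alpha_d)-\chi\gamma u\ \ge\ \delta/C .\tag{3}
$$

The limit $N\to\infty$ is taken first, so that the local density approximation applies [2].

We use the coordinates $r_k=\sqrt{\beta m}\,\omega_kx_k$ and abbreviate $\int\equiv(2\pi)^{-3/2}\int d^3r$. The phase-space density $\rho=n\lambda^3$ then satisfies $N=(k_BT/\hbar\bar\omega)^3\int\rho$. The impurity potential and the total potential, measured from its minimum, are

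$$
U=ue^{-Y},\qquad w=\frac{r^2}2+U-W_*,\qquad Y=\sum_k\frac{r_k^2}{2c_k}.\tag{4}
$$

Let $c=\min_kc_k$. Then $w=cY+ue^{-Y}-W_*+\sum_k(c_k-c)r_k^2/2c_k$, which determines the set $\mathcal M$ on which $w=0$.

- For $u\le c$, $\mathcal M$ is the origin and $W_*=u$.
- For $u>c$, put $\Lambda=\ln(u/c)$. Then $W_*=c(1+\Lambda)$, and $\mathcal M$ is a pair of points, a circle or a sphere of radius $s_0=\sqrt{2c\Lambda}$, according as one, two or three of the $c_k$ equal $c$.

On $\mathcal M$, $U$ has the constant value $U_*=\min(u,c)$. Let $d$ be the distance to $\mathcal M$. Then $w\ge d^2/C$ for $u\ne c$, and $w\ge\min(d^2,d^4)/C$ for $u=c$. In every case

$$
\mathrm{vol}\{w\le t\}\le C\sqrt t\qquad(t\le1).\tag{5}
$$

***Local equation of state.*** We write $F(\varphi)=g_{3/2}(e^{-\varphi})$, $G=-F'=g_{1/2}(e^{-\varphi})$ and $\zeta=\zeta(3/2)$, where $g_\nu$ is the Bose function. The dipolar Hartree potential is nonlocal and is restored below. The dipolar exchange term contributes at first order neither to the pressure nor to the zero-momentum self-energy, because $V_{dd}(\mathbf q)$ has zero angular average.

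Mobile impurities form a Poisson ensemble of imaginary-time paths. Integrating them out adds to the boson action the term

$$
-n_i\int d^3R\,\Big\langle \exp\Big[-\beta g_{iB}\int_0^1d\tau\,n(\mathbf R(\tau),\tau)\Big]-1\Big\rangle .
$$

The linear part is the potential $U$, which we keep exactly. The quadratic part is a retarded attraction of order $\gamma U$. The remaining vertices are $O(\delta^2)$. For pinned impurities one averages $\ln Z$ instead of $Z$, which removes the direct (Hartree) contraction of the quadratic part.

The exchange contraction is evaluated with the heat kernel $K_t(\mathbf x)=\lambda^{-3}t^{-3/2}e^{-\pi x^2/\lambda^2t}$. Two boson lines of total winding number $L$ contribute $K_tK_{L-t}$ with $0<t<L$. The impurity displacement has the distribution $K_{\eta\tau(1-\tau)}$, where $\tau$ is the fractional part of $t$. Since $\int d^3x\,K_tK_{t'}K_{t''}=\lambda^{-6}(tt'+t't''+t''t)^{-3/2}$, the boson pressure at fugacity $e^{-\varphi}$, with $U$ included in $\varphi$, is

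$$
\beta\lambda^3P=g_{5/2}(e^{-\varphi})-\tfrac12(4\alpha-\chi\gamma U)F^2+\tfrac12\gamma U\sum_{L\ge1}b_Le^{-L\varphi}+O(\delta^2),\tag{6}
$$

$$
b_L=\mathrm{f.p.}\int_0^L\frac{dt}{[t(L-t)+L\eta\tau(1-\tau)]^{3/2}} .\tag{7}
$$

The finite part (f.p.) removes the endpoint divergences. These are the vacuum second Born term, which is already contained in $g_{iB}$.

The same diagrams, with one boson line opened, give the zero-momentum, zero-frequency self-energy at criticality:

$$
\beta\Sigma_c=(4\alpha-\chi\gamma U)\zeta-\gamma U\sigma,\qquad
\sigma=\mathrm{f.p.}\int_0^\infty\frac{dt}{[t+\eta\tau(1-\tau)]^{3/2}} .\tag{8}
$$

Both integrals are elementary on each unit interval, because

$$
E(x,y,k)\equiv\int_0^1\frac{d\tau}{[x^2(1-\tau)+y^2\tau+k\tau(1-\tau)]^{3/2}}=\frac{2(x+y)}{xy\,[(x+y)^2+k]} .
$$

The finite part at an endpoint is $E(0,y,k)=E(y,0,k)=2(k-y^2)/[y(y^2+k)^2]$. We have $b_1=0$ and, for $L\ge2$,

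$$
b_L=\sum_{j=0}^{L-1}E\Big(\sqrt{j(L-j)},\sqrt{(j+1)(L-j-1)},1+L\eta\Big),\qquad
\sigma=\sum_{j\ge0}E\big(\sqrt j,\sqrt{j+1},\eta\big).\tag{9}
$$

For $\eta=0$, Eq. (7) is proportional to the beta function $B(-\frac12,-\frac12)=0$, and $\sigma=0$. The discreteness of pinned impurities therefore has no effect at this order.

As a check, $\eta=1$ gives $b_2=1/2$. For two species with equal masses, couplings ($\gamma=2\alpha$) and fugacities $z$, the interspecies exchange diagram equals the single-species one. Its $z^3$ term is $2\cdot\frac12\gamma^2b_2z^3=2\alpha^2z^3$. This is the first term of the triple sum in the Huang-Yang-Luttinger pressure, Eq. (3.1) of [2].

Next we need $b_L$ at large $L$. Subtracting the vanishing $\eta=0$ integral and using the symmetry $t\to L-t$ gives

$$
b_L=\frac2{L^{3/2}}\,\mathrm{f.p.}\int_0^{L/2}dt\,\Big\{\big[t-\tfrac{t^2}L+\eta\tau(1-\tau)\big]^{-3/2}-\big[t-\tfrac{t^2}L\big]^{-3/2}\Big\}.
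$$

For $t>1$ the integrand is $O(t^{-5/2})$, and dropping $t^2/L$ changes it by $O(t^{-3/2}/L)$. The contribution of $t<1$ is smooth in $1/L$. Hence $b_L=2\sigma L^{-3/2}+O(L^{-5/2})$, and the function

$$
\mathcal H(\varphi)=\sum_LH_Le^{-L\varphi},\qquad H_L=\tfrac12Lb_L-\sigma L^{-1/2}=O(L^{-3/2})\tag{10}
$$

is bounded. Differentiating Eq. (6) gives

$$
\rho=F-(4\alpha-\chi\gamma U)FG+\gamma U(\sigma G+\mathcal H)+O(\delta^2).\tag{11}
$$

We now express this through the distance from local criticality, $\psi=\varphi+\beta\Sigma_c\ge0$. The terms that diverge as $\psi\to0$ cancel, and

$$
\rho=F(\psi)+F_1(\psi,\mathbf r)+R,\qquad F_1=(4\alpha-\chi\gamma U)(\zeta-F)G+\chi\gamma U\mathcal H,\tag{12a}
$$

$$
|R|\le C\,\frac{\delta^2\ln(1/\delta)}{\sqrt\psi+\delta}\,e^{-\psi/2}.\tag{12b}
$$

Both $F$ and $F_1/\delta$ are bounded, decay exponentially, and are Hölder continuous in $\psi$ with exponent $1/2$.

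The estimate (12b) follows from the power counting of [2, 13]. Infrared singularities come only from the zero Matsubara mode. Its contact, dipolar and impurity-induced quartic vertices are all $O(\delta)$ and of degree zero in momentum at long wavelengths. The term of order $n$ in $\rho$ therefore scales as $\delta^n\psi^{(1-n)/2}$, up to logarithms, exactly as for a contact interaction. For $\psi\lesssim\delta^2$, the zero-mode theory is stable by Eq. (3) and has the single momentum scale $\delta/\lambda$, so $\rho=\zeta+O(\delta)$ there. The same counting gives a correction $O(\delta^2\ln\delta)$ to $\beta\Sigma_c$, which we include in $\psi$ but need not display. For $\psi\ge\delta^{3/2}$ the expansion may be differentiated, giving $|\partial_\psi\rho|\le C\psi^{-1/2}e^{-\psi/2}$ and $|\partial_{\mathbf r}\rho|\le Ce^{-\psi/2}$.

***Self-consistency in the trap.*** In units of $k_BT$ the dipolar Hartree potential is $2\alpha_dD\rho$, where $D$ multiplies Fourier transforms by

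$$
D(\mathbf q)=3\,\frac{(\sum_ke_k\omega_kq_k)^2}{\sum_k\omega_k^2q_k^2}-1 .\tag{13}
$$

Let $\rho_0=F(w)$. The density of mobile impurities is modified by the factor $1-\gamma\rho$. To keep $N_i$ fixed, we multiply their fugacity by $1+\gamma\rho_i$, where $\rho_i=\int U\rho_0/\int U$. The residual relative change in $N_i$ is of order $\gamma(\rho-\rho_0)$, which step (ii) below shows to be within our error. Define

$$
v=2\alpha_dD\rho_0-\chi\gamma(\zeta+\sigma-\rho_i)U,\qquad \nu_1=\min(w+v),\qquad \psi_1=w+v-\nu_1 .\tag{14}
$$

With $\nu=\beta\mu-W_*-4\alpha\zeta$, an uncondensed cloud is a solution of Eq. (12) with

$$
\psi=\psi_1+(\nu_1-\nu)+2\alpha_dD(\rho-\rho_0)\ \ge0 .\tag{15}
$$

The usual linearization in the mean field [1, 4, 6] involves $\int G(w)$, which diverges when $\mathcal M$ is a sphere. We therefore locate the transition without linearizing.

We write $X\prec X'$ if $|X|\le C_\epsilon\delta^{-\epsilon}X'$ for every $\epsilon>0$, and $O(\delta^{3/2-})$ for a quantity $\prec\delta^{3/2}$. We shall show that the uncondensed phase ends at $\nu=\nu_1+O(\delta^{3/2-})$, and that there

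$$
\int\rho=\int F(\psi_1)+\int F_1(w,\mathbf r)+O(\delta^{3/2-}).\tag{16}
$$

Three standard inequalities are used [14]:

- The operator $D$ is bounded on $L^p$ for $1<p<\infty$ (Calderón-Zygmund).
- If $\phi,\nabla\phi\in L^p$ with $p>3$, then $\phi$ is bounded and Hölder continuous with exponent $1-3/p$ (Morrey).
- $\|\phi\|_\infty\le C\|\phi\|_p^{1-\kappa}\|\nabla\phi\|_4^{\kappa}$ with $\kappa=12/(p+12)$ (Gagliardo-Nirenberg).

Since $\sqrt w$ is Lipschitz and $F$ is a smooth function of $\sqrt w$, $\nabla\rho_0$ lies in every $L^p$. Thus $v/\delta$ is bounded and Hölder continuous with every exponent below 1. In particular, $\nu_1=O(\delta)$.

*(i) For $1<b<3/2$ and small $\delta$, an uncondensed solution exists whenever $t=\nu_1-\nu$ lies in $[\delta^b,1]$.*

Consider the profiles with

$$
|\rho-\rho_0|\le C_0\sqrt{\delta+t}\,e^{-w/2},\qquad \|\nabla\rho\|_4\le1/\delta .
$$

They form a closed subset of $L^2$. The Gagliardo-Nirenberg inequality with large $p$ gives $\|D(\rho-\rho_0)\|_\infty\prec\sqrt{\delta+t}$. The last term of Eq. (15) is then smaller than $t/2$ in modulus. Hence $\psi\ge t/2$ and $|\psi-w|\le C(\delta+t)$, with $C$ independent of $C_0$.

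Insert this $\psi$ in Eq. (12). The new profile obeys the first bound if $C_0$ is large enough. Because $|\partial_\psi\rho|\le C\delta^{-3/4}e^{-w/2}$, its gradient has $L^4$ norm at most $C\delta^{-3/4}(1+\delta\|\nabla\rho\|_4)\le1/\delta$. The map therefore preserves the set. It contracts $L^2$ distances by a factor $C\delta^{1/4}$, so it has a fixed point.

*(ii) An uncondensed solution with $\int\rho\le C$ and $\nu\ge\nu_1-\delta$ satisfies $\|\rho-\rho_0\|_p\prec\delta^{1/2}$ for all finite $p\ge2$, and $\nu\le\nu_1+O(\delta^{3/2-})$.*

Average the inequality (15) over a ball of radius $\delta^2$ centered at a zero of $\psi_1$. Hölder's inequality gives

$$
\nu-\nu_1\le C\delta^2+C_p\,\delta^{1-6/p}\|\rho-\rho_0\|_p .\tag{17}
$$

The density is bounded and integrable, so all its $L^p$ norms are bounded. Taking $p$ large gives $\nu-\nu_1\prec\delta$.

By Chebyshev's inequality, $|D(\rho-\rho_0)|\le\delta^{-\epsilon}$ outside a set whose volume is smaller than any power of $\delta$. Such sets are negligible because $\rho$ is bounded. Elsewhere $\psi-w\prec\delta$, and Eq. (12) gives $\rho-\rho_0\prec\delta^{1/2}e^{-w/2}$. This proves the norm bound. Inserting it in Eq. (17) proves the bound on $\nu$.

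*(iii) Equation (16) holds when $\nu-\nu_1\prec\delta^{3/2}$.*

By (ii) and Chebyshev's inequality, $\psi-\psi_1\prec\delta^{3/2}$ and $\psi-w\prec\delta$ outside a negligible set. Replacing $\psi$ by $w$ in $F_1$ therefore costs $O(\delta^{3/2-})$.

For $R$, the region $w\le\delta^{1-\epsilon}$ has volume at most $C\delta^{(1-\epsilon)/2}$ by Eq. (5), and $R\prec\delta$ there. Outside it $\psi\ge w/2$, and the integral of $w^{-1/2}e^{-w/4}$ is at most logarithmic. Thus $\int R\prec\delta^{3/2}$.

It remains to compare $F(\psi)$ with $F(\psi_1)$. Since $\psi_1\ge0$ at the nearest point of $\mathcal M$, Hölder continuity of $v$ gives $\psi_1\ge w-C\delta\,d^{1-\epsilon}$. The lower bounds on $w$ then imply $\psi_1\ge w/2\ge\delta^2/C$ outside a set of volume $\prec\delta$. On that set $F(\psi)-F(\psi_1)\prec\delta^{3/4}$, so its contribution is $\prec\delta^{7/4}$. Off it the difference is $\prec\delta^{3/2}w^{-1/2}e^{-w/2}$, whose integral is $\prec\delta^{3/2}$. This proves Eq. (16), including the threshold case $u=c$.

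***Shift of the transition temperature.*** We now evaluate Eq. (16) for $u\ne c$. The bound $w\ge d^2/C$ gives $\nu_1-\min_{\mathcal M}v\prec\delta^2$.

Suppose first that $\mathcal M$ is not a sphere, so that $\mathrm{vol}\{w\le t\}\le Ct$. The error made by linearizing $F(\psi_1)$ about $w$ is at most $C\min(\delta w^{-1/2},\delta^2w^{-3/2})e^{-w/2}$. Its integral is $O(\delta^{3/2})$. Therefore

$$
\int\rho=I_0+4\alpha I_1+\chi\gamma I_2-I_d+O(\delta^{3/2-}),\tag{18}
$$

where, with $F$, $G$ and $\mathcal H$ evaluated at $w$,

$$
I_0=\int F,\qquad I_1=\int(\zeta-F)G,
$$

$$
I_2=\int\big[(\zeta+\sigma-\rho_i)(U-U_*)G-U(\zeta-F)G+U\mathcal H\big],
$$

$$
I_d=2\alpha_d\int G\,\big[D\rho_0-\min_{\mathcal M}D\rho_0\big].\tag{19}
$$

The integrals $I_0$, $I_1$ and $I_2$ reduce to series. Expanding $e^{-jU}$ gives, for every $u$,

$$
Z_j\equiv\int e^{-jw}=e^{jW_*}\sum_{n\ge0}\frac{(-ju)^n}{n!}\prod_k\Big(j+\frac n{c_k}\Big)^{-1/2}.
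$$

The integral $X_j\equiv\int Ue^{-jw}$ is $u$ times the same series, with $n+1$ in place of $n$ inside the product. Then $\rho_i=\sum_ll^{-3/2}X_l/X_0$ and

$$
\begin{aligned}
I_0&=\sum_j\frac{Z_j}{j^{3/2}},\qquad I_1=\sum_{j,l}\frac{Z_j-Z_{j+l}}{j^{1/2}l^{3/2}},\\
I_2&=(\zeta+\sigma-\rho_i)\sum_j\frac{X_j-U_*Z_j}{j^{1/2}}-\sum_{j,l}\frac{X_j-X_{j+l}}{j^{1/2}l^{3/2}}+\sum_LH_LX_L ,
\end{aligned}\tag{20}
$$

where $j,l,L\ge1$.

If the impurity cloud has the shape of the trap, all $c_k$ equal $c$ and $\rho_0$ is radial. Let $\langle\cdot\rangle$ denote the angular average, and let $f=-\langle D(\mathbf q)\rangle$ be the usual anisotropy factor, with $-2<f<1$. A spherical harmonic in $D(\mathbf q)$, acting on a radial function, produces the same harmonic in position space. Hence

$$
D\rho_0=-f\rho_0+Q,
$$

where $Q$ has zero average on every sphere and $Q(0)=0$. For $u<c$, Eq. (19) becomes $I_d=2\alpha_dfI_1$.

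The remaining case is $c_k=c<u$, where $\mathcal M$ is a sphere. Along the ray of direction $\hat{\mathbf r}$, write $\psi_1=w+h+h_1$ with

$$
h=v(s_0\hat{\mathbf r})-\nu_1\ge0,\qquad h_1=v(\mathbf r)-v(s_0\hat{\mathbf r}).
$$

Here $h=O(\delta)$ and $|h_1|\le C\delta\,d^{1-\epsilon}$. Up to terms $\prec\delta^2$,

$$
h(\hat{\mathbf r})=2\alpha_d\big[Q(s_0\hat{\mathbf r})-\min_{\mathcal M}Q\big].\tag{21}
$$

Only $h_1$ may be linearized. The difference $F(\psi_1)-F(w+h)+h_1G(w)$ is bounded by $C\delta\,d^{-\epsilon}$ for $d\le C\sqrt\delta$, and by $C\delta^2d^{-2-\epsilon}e^{-w/2}$ for larger $d$. Both regions contribute $O(\delta^{3/2-})$. The angular average of $h_1$ is

$$
\langle h_1\rangle=2\alpha_df(\zeta-F)-\chi\gamma(\zeta+\sigma-\rho_i)(U-U_*).
$$

Thus $-\int h_1G+\int F_1=(4\alpha-2\alpha_df)I_1+\chi\gamma I_2$, just as below threshold. The integrands of $I_1$ and $I_2$ remain bounded on the sphere.

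The part containing $h$ is exactly $\int F(w+h)=\langle\sum_jj^{-3/2}Z_je^{-jh}\rangle$. Near the sphere $w\simeq\Lambda(r-s_0)^2$, so Laplace's method gives $Z_j=\mathcal Aj^{-1/2}+O(j^{-3/2})$. The two constants that we need are

$$
\mathcal A=c\sqrt{8\Lambda},\qquad \mathcal B=\sum_j\Big(\frac{Z_j}{\sqrt j}-\frac{\mathcal A}j\Big).
$$

Using $\sum_je^{-jh}/j^2=\zeta(2)-h(1-\ln h)+O(h^2)$, we find

$$
\sum_j j^{-3/2}Z_je^{-jh}=I_0-h\,[\mathcal A(1-\ln h)+\mathcal B]+O(h^2\ln h).
$$

Equation (18) therefore holds again, now with

$$
I_d=2\alpha_dfI_1+\big\langle h\,[\mathcal A(1-\ln h)+\mathcal B]\big\rangle .\tag{22}
$$

Finally, let $T_u$ solve $N=(k_BT_u/\hbar\bar\omega)^3I_0$ in the fixed potential $V+g_{iB}n_i$. This temperature contains the impurity mean field to all orders. Applying $T\,d/dT$ to the ideal critical number $\lambda^{-3}\int d^3x\,F(w)$ gives $(k_BT/\hbar\bar\omega)^3J$, where $J=\frac32I_0+\int wG(w)$. Solving Eq. (18) at fixed $N$, we obtain

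$$
\boxed{\ \frac{T_c-T_u}{T_u}=\frac{-4\alpha I_1-\chi\gamma I_2+I_d}{J}+O(\delta^{3/2-})\ }\tag{23}
$$

The right side is evaluated at $T_u$. The term $I_d$ is given by Eq. (22) when $\mathcal M$ is a sphere, and by Eq. (19) otherwise.

***Sign of the logarithm.*** The leading part of Eq. (22) is

$$
I_d\simeq2\mathcal A\,\big|\min_{\mathcal M}Q\big|\;\alpha_d\ln(1/\alpha_d).\tag{24}
$$

Its coefficient is strictly positive for every trap and every dipole orientation. Since $Q$ has zero mean on $\mathcal M$, it suffices to show that $Q$ does not vanish identically there.

Let $\bar\rho(r)$ be the mean of $\rho_0$ over the ball of radius $r$. Then

$$
\partial_k\partial_l\nabla^{-2}\rho_0=\tfrac13\delta_{kl}\bar\rho+\hat r_k\hat r_l(\rho_0-\bar\rho).
$$

The quadrupole part $D_2(\hat{\mathbf q})$ of Eq. (13) therefore contributes $D_2(\hat{\mathbf r})\,\Delta$ to $Q$ on $\mathcal M$, where

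$$
\Delta=\zeta-\frac3{s_0^3}\int_0^{s_0}dr\,r^2F(w)>0 .\tag{25}
$$

The function $D_2$ is never identically zero. If $e_ke_l\neq0$ for some $k\ne l$, then $\langle D\,\hat q_k\hat q_l\rangle$ is a nonzero multiple of $e_ke_l$. Otherwise $\mathbf e$ lies along an axis, say $z$. In that case $D$ increases strictly with $\hat q_z^2$ at fixed azimuth, so $\langle D\,(3\hat q_z^2-1)\rangle>0$. This proves the claim.

***Weak impurities.*** For $u=0$ we have $Z_j=j^{-3/2}$ and $J=3\zeta(3)$. Equation (23) then gives $-3.426(\alpha-f\alpha_d/2)$, in agreement with [1, 4]. To first order in $u$,

$$
\frac{T_u-T_c^0}{T_c^0}=-\frac u{3\zeta(3)}\sum_j\frac1{j^2}\Big[1-\prod_k\Big(1+\frac1{jc_k}\Big)^{-1/2}\Big].\tag{26}
$$

For equal $c_k$ this is the Boltzmann limit of [6]. It vanishes as $c_k\to\infty$ at fixed $u$, as it must for a uniform potential. The impurity term of [8] lacks this property, because there the thermal and condensate energy shifts are added rather than subtracted.

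Further expansion of $T_u$ and Eq. (23) in $u$ gives the coefficients of $N_i^2a_{iB}^2$, $N_ia_{iB}a$, $N_ia_{iB}a_{dd}$ and $N_ia_{iB}^2$, none of which appears in [6, 8].

***Isotropic trap.*** Here $f=0$. With $a_{ho}=\sqrt{\hbar/m\omega}$ and a spherical impurity cloud, the condition $u>c$ reads

$$
(1+\eta)N_ia_{iB}>\sqrt{2\pi}\;\xi^5/a_{ho}^4 .\tag{27}
$$

Below this threshold $I_d=0$. Above it $Q=(3\cos^2\theta-1)\Delta$ on the sphere, with $\theta$ measured from $\mathbf e$. Thus $h=6\alpha_d\Delta\cos^2\theta$, which is lowest on the equator. Using $\langle\cos^2\theta\rangle=1/3$ and $\langle\cos^2\theta\ln\cos^2\theta\rangle=-2/9$, we get

$$
\Big(\frac{\delta T_c}{T_u}\Big)_{dipole}=\frac{2\alpha_d\Delta}J\Big[\mathcal A\Big(\ln\frac1{6\alpha_d\Delta}+\frac53\Big)+\mathcal B\Big].\tag{28}
$$

The shell is thin compared with its radius when $c\to\infty$ at fixed $\Lambda$. Then $Z_j=\mathcal Aj^{-1/2}[1+O(1/jc)]$. It follows that $\mathcal B/\mathcal A\to0$, $J/\mathcal A\to2\zeta(2)$, $\Delta\to\zeta$, and

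$$
\frac{I_1}{\mathcal A}\to S=\sum_l\frac1{l^{3/2}}\sum_j\Big[\frac1j-\frac1{\sqrt{j(j+l)}}\Big].
$$

The inner sum has the Euler-Maclaurin expansion

$$
\ln(l/4)+\gamma_E-\zeta(\tfrac12)l^{-1/2}+\tfrac12\zeta(-\tfrac12)l^{-3/2}-\tfrac38\zeta(-\tfrac32)l^{-5/2}+\dots,
$$

where $\gamma_E$ is Euler's constant. Summing over $l$ gives $S\approx4.11$. For pinned impurities, Eq. (23) becomes

$$
\begin{aligned}
\frac{T_c-T_u}{T_u}&\simeq\frac{\zeta(3/2)}{\zeta(2)}\,\alpha_d\Big[\ln\frac1{6\zeta(3/2)\alpha_d}+\frac53\Big]-\frac{2S}{\zeta(2)}\,\alpha\\
&\approx1.588\,\frac{a_{dd}}\lambda\ln\frac{0.338\,\lambda}{a_{dd}}-4.99\,\frac a\lambda .
\end{aligned}\tag{29}
$$

Only the quadratic form of the potential near the sphere enters this limit. Equation (29) therefore applies equally to a thin spherical bubble trap in the semiclassical regime.

The net interaction shift is positive when $a_{dd}/\lambda<0.338\,e^{-3.14a/a_{dd}}$, although the interaction is repulsive in every direction. For $^{166}$Er near 150 nK, $a_{dd}/\lambda\approx0.01$ and the dipolar term of Eq. (29) is $+5.6\%$. At the same coupling, the largest first-order dipolar increase in any harmonic trap is $1.7\%$.

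## 3-Conclusion

Equation (23) gives the transition temperature of a trapped dipolar Bose gas for any value of the impurity mean field, with impurity recoil and redistribution included. It reduces to the known contact, dipolar and impurity shifts in the appropriate limits. When a repulsive cloud with the shape of the trap exceeds the threshold $u=c$, the dipolar shift is a positive multiple of $a_{dd}\ln(\lambda/a_{dd})$, which no formula linear in the couplings can reproduce.

This affects the proposal of [8] to isolate the impurity shift in an isotropic trap with $a$ tuned to zero. Isotropy removes the dipolar term only below the threshold (27), and $a=0$ violates the stability condition (3). For $u<c$ there is an alternative that works in any trap. The sum of Eq. (13) over three orthogonal dipole orientations is zero, so averaging over them removes $I_d$. The contact term can then be removed by linear extrapolation from stable values of $a$.

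The calculation does not include finite-size corrections, quantum degeneracy of the impurities, or terms of second order in $\delta$. Observing the logarithm requires the dipolar energy $6\alpha_d\Delta\,k_BT$ to exceed both the radial level spacing and any other variation of the potential over the shell.

## 4-References

[1] S. Giorgini, L. P. Pitaevskii and S. Stringari, Phys. Rev. A **54**, R4633 (1996).

[2] P. Arnold and B. Tomášik, Phys. Rev. A **64**, 053609 (2001), arXiv:cond-mat/0105147.

[3] A. Deuchert and R. Seiringer, arXiv:2009.00992.

[4] K. Glaum, A. Pelster, H. Kleinert and T. Pfau, Phys. Rev. Lett. **98**, 080407 (2007); K. Glaum and A. Pelster, Phys. Rev. A **76**, 023604 (2007).

[5] M. Krstajić, J. Kučera, L. R. Hofer, G. Lamb, P. Juhász and R. P. Smith, arXiv:2501.16318.

[6] A. P. Albus, S. Giorgini, F. Illuminati and L. Viverit, arXiv:cond-mat/0210339.

[7] M. Timmer, A. Pelster and R. Graham, arXiv:cond-mat/0605755.

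[8] H. Yavari and E. Afsaneh, arXiv:1412.3472.

[9] J. Levinsen, M. M. Parish, R. S. Christensen, J. J. Arlt and G. M. Bruun, arXiv:1708.09172.

[10] A. Tononi, F. Cinti and L. Salasnich, arXiv:1912.07297.

[11] P. C. Diniz, E. A. B. Oliveira, A. R. P. Lima and E. A. L. Henn, arXiv:1911.03513.

[12] L. Viverit, C. J. Pethick and H. Smith, Phys. Rev. A **61**, 053605 (2000).

[13] G. Baym, J.-P. Blaizot, M. Holzmann, F. Laloë and D. Vautherin, Eur. Phys. J. B **24**, 107 (2001).

[14] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions* (Princeton University Press, 1970); L. Nirenberg, Ann. Scuola Norm. Sup. Pisa **13**, 115 (1959).
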